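\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OF}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\cu}{\mathfrak a}
\newcommand{\X}{\mathfrak X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ma}{\mathbf a}
\newcommand{\mn}{\mathbf n}
\newcommand{\mb}{\bar{\mathbf n}}
\newcommand{\one}{1_{\OF^\times}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

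\begin{document}

\title{On the vanishing of newforms at cusps via unipotent stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corbett and Saha found the least order of vanishing of a newform at the cusps of a given denominator, and deduced that a modular parametrization of an elliptic curve has ramification index dividing $24$ at every cusp. Both results rest on the determination of a local invariant, the vanishing index. We give a simpler proof of their local and global theorems in full generality. The vanishing index measures the size of a unipotent group fixing the local newform, and this can be found by linear algebra in the Kirillov model. The argument does not invoke the local functional equation, $\varepsilon$-factors, Gauss sums or Atkin--Lehner relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\colon X_0(N)\to E$ be a modular parametrization of an elliptic curve $E/\Q$ of conductor $N$. The cusps of $X_0(N)$ are the classes of the fractions $h/L$ with $L\mid N$ and $(h,N)=1$. The class is determined by the \emph{denominator} $L$ and by $h$ modulo $(L,N/L)$. Brunault \cite{Bru} showed that $\varphi$ is unramified at the cusps when the newform of $E$ is twist-minimal, and his computations suggested that in general the ramification index $e_\varphi(\cu)$ at a cusp $\cu$ divides $24$. Corbett and Saha confirmed this with an exact formula. In it, $\pi_p$ is the representation of $\GL_2(\Q_p)$ attached to $E$.

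\begin{theorem}[{\cite[Theorem 1.1]{CS}}]\label{t:curve}
If $\cu$ has denominator $L$, then $e_\varphi(\cu)=2^{e_2}3^{e_3}$, with the following exponents.
\begin{enumerate}
\item If $v_3(N)=2v_3(L)=4$ and $\pi_3$ is a principal series, then $e_3=1$. Otherwise $e_3=0$.
\item We have $e_2=0$ unless $v_2(N)=2v_2(L)\ge4$, and in that case
\[
e_2=\begin{cases}
1&\text{if $\pi_2$ is supercuspidal with a minimal twist of conductor $2^{v_2(N)-1}$},\\
3&\text{if $\pi_2$ is a principal series and $v_2(N)=8$},\\
2&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Their main theorem concerns an arbitrary normalised holomorphic cuspidal newform $f$, of weight $k$ and level $N$, whose character has conductor $M$. Given a cusp $\cu=h/L$, choose $\gamma\in\SL_2(\Z)$ with first column $(h,L)$ and put $\delta=[N,LM,L^2]/L^2$. Then
\[
(f|_k\gamma)(z)=\sum_{r\ge1}a_f(r;\cu)\,e^{2\pi irz/\delta}.
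\]
The least $r$ with $a_f(r;\cu)\ne0$ depends only on the cusp. We call it $e_f(\cu)$, and we write $e_f(L)$ for its minimum over the cusps of denominator $L$.

\begin{theorem}[{\cite[Theorem 1.2]{CS}}]\label{t:global}
Let $\pi_p$ be the local components of the automorphic representation generated by $f$. For every $L\mid N$,
\[
e_f(L)=\prod_p p^{\,e_{\pi_p}(v_p(L))}.
\]
Here, for a representation $\pi$ over a local field with residue field of order $q$, the integer $e_\pi(l)$ is zero unless $l\ge2$ and one of the following rows applies. In the table, $a(\cdot)$ is the conductor exponent and $\pi_0$ is a minimal supercuspidal representation.
\begin{center}\upshape
\begin{tabular}{lcllc}
\toprule
&$q$&$\pi$&conditions&$e_\pi(l)$\\
\midrule
(i)&$3$&$\chi_1\boxplus\chi_2$&$a(\chi_1)=a(\chi_2)=a(\chi_1\chi_2^{-1})=l$&$1$\\
(ii)&$2$&$\chi_1\boxplus\chi_2$&both $\chi_i$ ramified, exactly one with $a(\chi_i)=l$&$1$\\
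(iii)&$2$&$\chi\pi_0$&$a(\chi)=l$, \ $a(\pi_0)=2l-1$&$1$\\
(iv)&$2$&$\chi\St$&$a(\chi)=l$&$2$\\
(v)&$2$&$\chi_1\boxplus\chi_2$&$a(\chi_1)=a(\chi_2)=l$, \ $a(\chi_1\chi_2^{-1})<l-1$&$2$\\
(vi)&$2$&$\chi\pi_0$&$a(\chi)=l$, \ $a(\pi_0)\le 2l-2$&$2$\\
(vii)&$2$&$\chi_1\boxplus\chi_2$&$a(\chi_1)=a(\chi_2)=l$, \ $a(\chi_1\chi_2^{-1})=l-1$&$3$\\
\bottomrule
\end{tabular}
\end{center}
In every row except \textup{(ii)} one has $a(\pi)=2l$.
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems. Their substance is local. The integer $e_\pi(l)$ is defined by the support of the Whittaker newform $W_\pi$, and one has to show that it is given by the table (Theorem \ref{t:local}). Corbett and Saha do so by extracting the Fourier coefficients of $W_\pi$ from the ``basic identity'' of \cite{Sah16}, which expands the local functional equation in Gauss sums and $\varepsilon$-factors. They also quote a support theorem from \cite{Sah17}, a generalised Atkin--Lehner relation from \cite{Sah16}, and Tunnell's formula for the conductor of a twist \cite{Tun}. Later work on the values of $W_\pi$, such as \cite{CNS}, starts from the same identity. For trivial character, an averaged formula for the coefficients at cusps had been found earlier in \cite[Proposition 3.12]{NPS}.

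We do not compute these coefficients. Call the \emph{level} of a vector the least $j$ such that $\sm10{\p^j}1$ fixes it. Then $e_\pi(l)$ is the amount by which the level of $\sm1{\varpi^{-l}}01W_\pi$ falls short of an obvious upper bound. Since the vectors of level at most $j$ form a subspace, a family of vectors may be replaced by any other with the same span, and the transition coefficients never matter. Outside a few immediate cases this gives
\[
e_\pi(l)=\max\{a(\pi),\,l+a(\omega),\,2l\}-\max_{c(\mu)=l}c(\mu\pi),
\]
where $\omega$ is the central character, $\mu$ runs over characters, and $c$ is the conductor exponent plus the degree of the $L$-factor. With $c$ in place of $a$, principal series and special representations form a single case, and twists which acquire an $L$-factor need no separate treatment. None of the four results quoted above is assumed. Tunnell's formula is still needed, but it too follows from comparing levels (Lemma \ref{l:min}).

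Several ingredients are borrowed. Reading unipotent invariance from supports in the Kirillov model is the device behind the newform theory of Casselman \cite{Cas} and Deligne \cite{Del}. The upper bound for the level is the local form of the classical bound for twists \cite[\S3]{AL}. The passage from additive to multiplicative twists appears in \cite{Bru,Sah16,CS}, and for $l\le a(\pi)/2$ the displayed formula is equivalent to what Corbett and Saha obtain from the basic identity in \cite[\S2.3]{CS}. Lemma \ref{l:count} condenses their count of characters, and the passage from local to global is theirs.

To go from $e_f(L)$ to individual cusps one uses the following statement, in which $\Q(f)$ is the coefficient field of $f$. We deduce it from a formula of Shimura in \S\ref{s:end}.

\begin{proposition}[{\cite[Proposition 1.3]{CS}}]\label{p:rational}
If $\Q(f)\cap\Q(e^{2\pi i/(L,N/L)})=\Q$, then $e_f(\cu)=e_f(L)$ for every cusp $\cu$ of denominator $L$.
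\end{proposition}

\subsection*{Notations}
Round and square brackets denote the gcd and the lcm, and $v_p$ is the $p$-adic valuation. For $g=\sm ABCD\in\GL_2(\R)^+$ we put $(f|_kg)(z)=(\det g)^{k/2}(Cz+D)^{-k}f(gz)$. Over any ring,
\[
\ma(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
\mn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\mb(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\section{Local computations}

\subsection{Notations and background}

\subsubsection{Local fields and characters}
Let $F$ be a finite extension of $\Q_p$, with integers $\OF$, maximal ideal $\p=\varpi\OF$, valuation $v$ and $q=\#(\OF/\p)$. Fix an additive character $\psi$ of conductor $\OF$. Put $U_0=\OF^\times$ and $U_j=1+\p^j$ for $j\ge1$. For a character $\chi$ of $F^\times$, let $a(\chi)$ be the least $j\ge0$ with $\chi(U_j)=1$, and set
\[
c(\chi)=\max\{a(\chi),1\}.
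\]
We have $c(\chi\chi')\le\max\{c(\chi),c(\chi')\}$, with equality if $c(\chi)\ne c(\chi')$. Let $\X$ be the group of characters trivial on $\varpi$, which we identify with the dual of $\OF^\times$. For $j\ge1$ the subgroup $\X_j=\{\mu\in\X: c(\mu)\le j\}$ has order $q^{j-1}(q-1)$. In particular $c$ takes every positive integer value on $\X$.

\subsubsection{Representations and newforms}
Let $\pi$ be an irreducible admissible generic representation of $\GL_2(F)$ with central character $\omega$. We realise $\pi$ in its $\psi$-Whittaker model and write $gW$ for the right translate of $W$ by $g$. The \emph{Kirillov function} of $W$ is $y\mapsto W(\ma(y))$; the matrix $\mn(x)$ multiplies it by $\psi(xy)$. We use three standard facts. See \cite[\S2]{JL} for the first, \cite[Theorem 1]{Cas} and \cite[\S2.4]{Sch} for the second, and \cite[\S3]{JL} and \cite[\S\S1--2]{Sch} for the third.

\begin{enumerate}
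\item[(F1)] A vector is determined by its Kirillov function. This function vanishes when $v(y)$ is sufficiently negative, and has compact support in $F^\times$ if $\pi$ is supercuspidal.

\item[(F2)] Let $K_1(j)\subset\GL_2(\OF)$ consist of the matrices with bottom row congruent to $(0,1)$ modulo $\p^j$. There is a least $j=a(\pi)\ge0$ such that $K_1(j)$ fixes a non-zero vector. The fixed vectors then form a line, spanned by a vector $W_\pi$ with $W_\pi(1)=1$. If $P_\pi$ is the polynomial with $L(s,\pi)=P_\pi(q^{1/2-s})^{-1}$, then
\[
\sum_{r\in\Z}W_\pi(\ma(\varpi^r))X^r=P_\pi(X)^{-1}.
\]

\item[(F3)] The representation $\pi$ is of one of three kinds. For a principal series $\chi_1\boxplus\chi_2$, we have $\omega=\chi_1\chi_2$ and $a(\pi)=a(\chi_1)+a(\chi_2)$, and $\deg P_\pi$ is the number of unramified $\chi_i$. For a special representation $\chi\St$, we have $\omega=\chi^2$, and $(a(\pi),\deg P_\pi)$ is $(1,1)$ if $\chi$ is unramified and $(2a(\chi),0)$ otherwise. For a supercuspidal representation, $a(\pi)\ge2$ and $P_\pi=1$.
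\end{enumerate}

Put $c(\pi)=a(\pi)+\deg P_\pi$. By (F3), whatever the ramification of the characters,
\begin{equation}\label{e:c}
c(\chi_1\boxplus\chi_2)=c(\chi_1)+c(\chi_2),\qquad c(\chi\St)=2c(\chi),
\end{equation}
and $c(\pi)=a(\pi)$ for supercuspidal $\pi$. We write $\chi\pi$ for $(\chi\circ\det)\otimes\pi$, and call $\pi$ \emph{minimal} if $a(\chi\pi)\ge a(\pi)$ for all $\chi$. Unramified twists do not change $a(\pi)$.

\subsection{The vanishing index}
From now on $n=a(\pi)$ and $m=a(\omega)$, so that $m\le n$.

\begin{defn}\label{d:index}
For $l\ge0$ put $d_\pi(l)=\max\{n,l+m,2l\}$. The \emph{vanishing index} is
\[
e_\pi(l)=d_\pi(l)+\min\{t\in\Z: W_\pi(\ma(\varpi^t)w\mn(b))\ne0\text{ for some $b$ with }v(b)=-l\}.
\]
\end{defn}

\begin{theorem}[{\cite[Theorem 2.14]{CS}}]\label{t:local}
For $0\le l\le n$, the vanishing index $e_\pi(l)$ has the value described in Theorem \ref{t:global}.
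\end{theorem}

\begin{remark}
In \cite{CS} the minimum is taken over $t\ge-d_\pi(l)$, which makes no difference by Lemma \ref{l:first}. Also, the congruence defining $K_1(j)$ is there imposed on the other diagonal entry, so their newform is our $(\omega\circ\det)W_{\tilde\pi}$. The table is unchanged when $\pi$ is replaced by its contragredient $\tilde\pi$, so the two conventions give the same local and global theorems.
\end{remark}

\subsubsection{The level of a vector}
The \emph{level} $\lambda(W)$ of a non-zero vector $W$ is the least $j\in\Z$ such that $\mb(\p^j)$ fixes $W$.

\begin{lemma}\label{l:level}
The level exists, and $e_\pi(l)=d_\pi(l)-\lambda(\mn(b)W_\pi)$ for every $b$ with $v(b)=-l$.
\end{lemma}

\begin{proof}
Since $w\mb(x)=\mn(-x)w$, the matrix $\mb(x)$ fixes $W$ exactly when $\mn(-x)$ fixes $wW$. By (F1) this means that $\psi(xy)=1$ whenever $W(\ma(y)w)\ne0$. Hence
\begin{equation}\label{e:support}
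\lambda(W)=-\min\{v(y):W(\ma(y)w)\ne0\}.
\end{equation}
For $u\in\OF^\times$ we have $\ma(u)w\mn(b)=u\cdot w\mn(b/u)\ma(u^{-1})$, and so
\begin{equation}\label{e:units}
W_\pi(\ma(\varpi^tu)w\mn(b))=\omega(u)\,W_\pi(\ma(\varpi^t)w\mn(b/u)).
\end{equation}
Thus for $W=\mn(b)W_\pi$ the minimum in \eqref{e:support} is the minimum in Definition \ref{d:index}.
\end{proof}

Two rules follow directly from the definition of the level.
\begin{enumerate}
\item[(L1)] The vectors of level at most $j$, together with $0$, form a subspace. So a sum of vectors of distinct levels has the largest of these levels, and two finite families with the same span have the same largest level.
\item[(L2)] We have $\lambda(\ma(y)W)=\lambda(W)-v(y)$, because $\ma(y)\mb(x)\ma(y)^{-1}=\mb(x/y)$.
\end{enumerate}

\begin{lemma}\label{l:vectors}
The newform $W_\pi$ has level $n$. For each $\mu\in\X$ there is a vector $V_\mu$ with Kirillov function $\mu^{-1}\one$, and it has level $c(\mu\pi)$.
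\end{lemma}

\begin{proof}
Clearly $\lambda(W_\pi)\le n$. If $n=0$, then $W_\pi(w)=1$ and \eqref{e:support} gives equality. If $n\ge1$, equality holds because $K_1(n-1)$ does not fix $W_\pi$, while each $K_1(j)$ is generated by $\ma(\OF^\times)$, $\mn(\OF)$ and $\mb(\p^j)$. Indeed, right multiplication by the last two groups moves a bottom row along $(C,D)\to(\varpi^j,D)\to(\varpi^j,1)\to(0,1)$, after first making $D$ a unit if $j=0$.

Multiplication by $\mu\circ\det$ maps the Whittaker model of $\pi$ onto that of $\mu\pi$ and preserves levels, so we may take $\mu=1$. The operator $T=\ma(\varpi^{-1})$ multiplies the series in (F2) by $X$. Therefore $V_1=P_\pi(T)W_\pi$ has Kirillov function $\one$. By (L2) the vector $T^iW_\pi$ has level $n+i$, so $V_1$ has level $n+\deg P_\pi$ by (L1).
\end{proof}

\subsubsection{Basic properties}
Let $b,x\in F$ be such that $u=1+bx$ is a unit. Multiplying matrices gives $\mb(x)\mn(b)=\mn(b/u)\mb(ux)\sm{1/u}00u$. As $b/u=b-b^2x/u$, we obtain
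\begin{equation}\label{e:swap}
\mb(x)\mn(b)W_\pi=\omega(u)\,\mn(b-b^2x/u)\,\mb(ux)W_\pi .
\end{equation}

\begin{lemma}\label{l:first}
We have $e_\pi(l)\ge0$ for all $l\ge0$, with equality if $l\in\{0,n\}$ or $l+m>\max\{n,2l\}$.
\end{lemma}

\begin{proof}
For $l=0$ the vector $\mn(1)W_\pi=W_\pi$ has level $n=d_\pi(0)$. Let $l\ge1$, $v(b)=-l$ and $j\ge\max\{n,2l\}$. For $x\in\p^j$ we have $bx\in\p$ and $b^2x\in\OF$, so by \eqref{e:swap} the matrix $\mb(x)$ multiplies $\mn(b)W_\pi$ by $\omega(1+bx)$. Hence $\mb(\p^j)$ fixes this vector if and only if $j\ge l+m$. By Lemma \ref{l:level}, this gives $e_\pi(l)\ge0$, with equality if $l+m>\max\{n,2l\}$. Finally, $d_\pi(n)=2n$, and $W_\pi$ is non-zero at
\[
\ma(\varpi^{-2n})w\mn(\varpi^{-n})=-\varpi^{-n}\cdot\mn(-\varpi^{-n})\mb(\varpi^n).
\]
So $e_\pi(n)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{t:local}}
If $P_\pi\ne1$, then $\pi$ does not occur in the table, and (F3) shows that $n\le1$ or $m=n$. In both cases Lemma \ref{l:first} gives $e_\pi(l)=0$ for $0\le l\le n$. That lemma also covers $l=0$. We therefore assume from now on that $P_\pi=1$ and $l\ge1$.

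\subsubsection{A change of spanning set}

\begin{proposition}\label{p:span}
The vectors $\mn(b)W_\pi$ with $v(b)=-l$ span the same space as the vectors $V_\mu$ with $c(\mu)=l$. Consequently
\begin{equation}\label{e:main}
e_\pi(l)=d_\pi(l)-\max\{c(\mu\pi):\mu\in\X,\ c(\mu)=l\}.
\end{equation}
\end{proposition}

\begin{proof}
By (F2), the Kirillov function of $\mn(b)W_\pi$ is $\psi(by)\one(y)$. On a finite abelian group, the characters which are non-trivial on a given subgroup span the functions with sum zero on each of its cosets. So the functions $\psi(by)$ span the functions on $\OF/\p^l$ with sum zero on each coset of $\p^{l-1}$. Now restrict to units. For $l=1$ we get all functions on $\OF^\times/U_1$. For $l\ge2$ we get the functions on $\OF^\times/U_l$ with sum zero on each coset of $U_{l-1}$. In both cases this is the span of the $\mu^{-1}$ with $c(\mu)=l$. Formula \eqref{e:main} follows from (L1) and Lemmas \ref{l:level} and \ref{l:vectors}.
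\end{proof}

\subsubsection{Principal series and special representations}
Let $\pi=\chi_1\boxplus\chi_2$, or let $\pi=\chi\St$ and put $\chi_1=\chi_2=\chi$. Since $P_\pi=1$, both $a_i=a(\chi_i)$ are positive and $n=a_1+a_2$. We have
\[
d_\pi(l)=\max\{l,a_1\}+\max\{l,a_2\}.
\]
Indeed, if $a_1\ne a_2$ then $m=\max\{a_1,a_2\}$, and if $a_1=a_2$ then $m\le n/2$ and both sides equal $\max\{n,2l\}$. By \eqref{e:c} and \eqref{e:main}, the index $e_\pi(l)$ is therefore equal to
\begin{equation}\label{e:delta}
\Delta_l(\chi_1,\chi_2):=\min_{c(\mu)=l}\ \sum_{i=1}^2\bigl(\max\{l,a_i\}-c(\mu\chi_i)\bigr).
\end{equation}
The next lemma thus proves the theorem for these representations, giving rows (i), (ii), (iv), (v) and (vii).

\begin{lemma}\label{l:count}
Let $\chi_1,\chi_2$ be ramified characters, and put $a_i=a(\chi_i)$ and $\eta=\chi_2\chi_1^{-1}$. Then $\Delta=\Delta_l(\chi_1,\chi_2)$ is zero unless $l\ge2$ and one of the following holds.
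\begin{enumerate}
\item[(a)] Either $q=3$ and $a_1=a_2=a(\eta)=l$, or $q=2$ and exactly one $a_i$ equals $l$. Then $\Delta=1$.
\item[(b)] We have $q=2$ and $a_1=a_2=l$. Then $\Delta=3$ if $a(\eta)=l-1$, and $\Delta=2$ if $a(\eta)<l-1$; no other value of $a(\eta)$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\chi_i\in\X$. The $i$th term of \eqref{e:delta} equals $\max\{0,l-c(\mu\chi_i)\}$, which vanishes if $l=1$. For $l\ge2$ it is positive exactly when $\mu\in\chi_i^{-1}\X_{l-1}$. The admissible $\mu$ fill the $q-1$ non-trivial cosets of $\X_{l-1}$ in $\X_l$. So $\Delta>0$ if and only if each of these cosets contains $\chi_1^{-1}$ or $\chi_2^{-1}$, that is, if and only if (a) or (b) holds.

In case (a), say $a_1=l$. We have $\eta\notin\X_{l-1}$, so $\mu=\nu\chi_1^{-1}$ with $c(\nu)=l-1$ makes the sum equal to $1$.

In case (b), the character $\nu=\mu\chi_1$ runs over $\X_{l-1}$, this group contains $\eta$, and the sum is $2l-c(\nu)-c(\nu\eta)\ge2$. If $a(\eta)<l-1$, any $\nu$ with $c(\nu)=l-1$ gives $2$. If $a(\eta)=l-1$, then $l\ge3$, since $\X_1$ is trivial. The subgroup $\X_{l-2}$ has index two in $\X_{l-1}$ and omits $\eta$, so it contains exactly one of $\nu$ and $\nu\eta$. The sum is then at least $3$, with equality when $c(\nu)=l-2$.
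\end{proof}

\subsubsection{Supercuspidal representations}
The following lemma is known. The inequality and part (2) are due to Tunnell \cite[Proposition 3.4]{Tun}. The assertion about $q=2$, which is needed only for Theorem \ref{t:curve}, goes back to Atkin and Li \cite[Theorem 4.4]{AL}. Both results are quoted in \cite{CS}; we derive them from \eqref{e:swap}.

\begin{lemma}\label{l:min}
Let $\pi$ be a minimal supercuspidal representation.
\begin{enumerate}
\item We have $m\le n/2$, with equality if $q=2$ and $n\ge4$ is even.
\item We have $a(\mu\pi)=\max\{n,2c(\mu)\}$ for every character $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first show that every vector $W$ of level less than $n$ has $W(1)=0$. By (F1), the vectors $\ma(\varpi^{-r})V_\mu$ with $r\in\Z$ and $\mu\in\X$ form a basis. Such a vector has Kirillov function supported on $\varpi^r\OF^\times$, and has level $a(\mu\pi)+r\ge n+r$. By (L1) and (L2), the non-zero eigencomponents of $W$ under $\ma(\OF^\times)$ also have level less than $n$. Each of them is a combination of basis vectors with a single $\mu$, and hence with distinct levels. So only $r<0$ occurs, and $W(1)=0$.

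Apply this to the average of $\mn(b)W_\pi$ over $\mb(\p^{n-1})$, where $v(b)\ge2-n$. In \eqref{e:swap} we then have $u\in U_1$ and $ux\equiv x \bmod \p^n$. After dividing by $\psi(b)$ we get
\begin{equation}\label{e:average}
\int_{\p^{n-1}}\theta(b,x)\,W_\pi(\mb(x))\,dx=0,\qquad
\theta(b,x)=\omega(1+bx)\,\psi\Bigl(\frac{-b^2x}{1+bx}\Bigr).
\end{equation}
If (1) fails, one of the following occurs. In each case we choose $l\le n-2$ and let $b$ run over $\p^{-l}$.
\begin{itemize}
\item We have $m>n/2$, and so $m\ge2$. Put $l=n-m$. Then $b^2x\in\OF$, so $\theta(b,x)=\omega(1+bx)$. When $v(x)=n-1$, the element $1+bx$ runs uniformly over $U_{m-1}$.
\item We have $q=2$, $n=2l\ge4$ and $m<l$. Then $\omega(1+bx)=1$. When $v(x)=n-1$, the value $\theta(b,x)$ is $-1$ if $v(b)=-l$ and $1$ otherwise.
\end{itemize}
In both cases the mean of $\theta(b,x)$ over $b$ is $0$ for $v(x)=n-1$ and $1$ for $x\in\p^n$. Averaging \eqref{e:average} over $b$ gives $\int_{\p^n}W_\pi(\mb(x))\,dx=0$. This is absurd, as the integrand is $1$.

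(2) We may assume $\mu\in\X$. Put $l=c(\mu)$. By (1) we have $d_\pi(l)=\max\{n,2l\}$, so Lemma \ref{l:first} and \eqref{e:main} give $a(\mu\pi)\le\max\{n,2l\}$. If $2l\le n$, minimality gives equality. Suppose that $2l>n$, so that $l\ge2$ and $l>m$. For $v(b)=-l$ and $x\in\p^{2l-1}$, formula \eqref{e:swap} becomes
\[
\mb(x)\mn(b)W_\pi=\mn(b-b^2x)W_\pi .
\]
The Kirillov function of this vector is $\psi(by)\psi(-b^2xy)\one(y)$, whose mean over $x$ is zero. So averaging over $\mb(\p^{2l-1})$ kills every $\mn(b)W_\pi$, and by Proposition \ref{p:span} it kills $V_\mu$. Hence $a(\mu\pi)=\lambda(V_\mu)\ge2l$.
\end{proof}

Now let $\pi$ be supercuspidal. If $\pi$ is minimal, the lemma gives $c(\mu\pi)=d_\pi(l)$ whenever $c(\mu)=l$, so $e_\pi(l)=0$. Otherwise write $\pi=\chi\pi_0$ with $\pi_0$ minimal and $n_0=a(\pi_0)<n$. Applying the lemma to $\pi_0$ gives
\[
n=2a(\chi)\ge4,\qquad m\le n/2,\qquad c(\mu\pi)=\max\{n_0,2c(\mu\chi)\}.
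\]
(In particular, a supercuspidal representation of odd conductor exponent is minimal.) Thus $d_\pi(l)=2\max\{l,a(\chi)\}$, and \eqref{e:main} reads
\[
e_\pi(l)=\min\{d_\pi(l)-n_0,\ \Delta_l(\chi,\chi)\}.
\]
By Lemma \ref{l:count} this is zero unless $q=2$ and $l=a(\chi)$, when it equals $\min\{2l-n_0,2\}$. These are rows (iii) and (vi), and Theorem \ref{t:local} is proved. \qed

\section{Global results}

\subsection{Whittaker and Fourier expansions}
We deduce Theorem \ref{t:global} as in \cite[\S3]{CS}, keeping track only of which terms vanish. Let $\phi$ be the function on $\GL_2(\A)$ which is left invariant under $\GL_2(\Q)$, right invariant under $\prod_pK_1(v_p(N))$, and equal to $(f|_kg)(i)$ for $g\in\GL_2(\R)^+$. Use the character of $\A/\Q$ with real component $e^{2\pi ix}$; its component at $p$ has conductor $\Z_p$. By the standard dictionary \cite{Cas,Gel}, the representation $\pi_p$ has conductor exponent $v_p(N)$, its central character has conductor exponent $v_p(M)$, and
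\[
\phi(g)=\sum_{\xi\in\Q^\times}W_\infty(\ma(\xi)g_\infty)\prod_pW_{\pi_p}(\ma(\xi)g_p).
\]
Here $W_\infty(\mn(x)\ma(y))$ is $y^{k/2}e^{2\pi i(x+iy)}$ for $y>0$ and zero for $y<0$.

\begin{proof}[Proof of Theorem \ref{t:global}]
Let $\gamma=\sm h*L{h'}\in\SL_2(\Z)$ with $(h,N)=1$. Take $g_\infty=\mn(x)\ma(y)$ with $y>0$, and $g_p=\gamma^{-1}$ for all $p$. Left invariance under $\gamma$ gives $\phi(g)=y^{k/2}(f|_k\gamma)(x+iy)$. Comparing expansions, we find
\[
a_f(r;h/L)=(r/\delta)^{k/2}\prod_pW_{\pi_p}(\ma(r/\delta)\gamma^{-1}).
\]
Put $l_p=v_p(L)$ and $D=L^2\delta=\prod_pp^{d_{\pi_p}(l_p)}$. Since $\gamma^{-1}=L\cdot\mn(-h'/L)\ma(L^{-2})w\mn(-h/L)$, the coefficient $a_f(r;h/L)$ is a non-zero multiple of
\[
\prod_{p\nmid N}W_{\pi_p}(\ma(r))\ \prod_{p\mid N}W_{\pi_p}\bigl(\ma(r/D)w\mn(-h/L)\bigr).
\]
By \eqref{e:units} and Definition \ref{d:index}, this vanishes unless $v_p(r)\ge e_{\pi_p}(l_p)$ for all $p\mid N$. Now take $r=\prod_{p\mid N}p^{e_{\pi_p}(l_p)}$. The first product is $1$. For each $p\mid N$, the factor at $p$ is non-zero for $h$ in a non-empty open subset of $\Z_p^\times$. The Chinese remainder theorem provides an integer $h$ in all these sets. Hence $e_f(L)=r$, and Theorem \ref{t:local} supplies the exponents.
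\end{proof}

\subsection{Proofs of Proposition \ref{p:rational} and Theorem \ref{t:curve}}\label{s:end}
We use the following theorem of Shimura, in the form given in \cite[Theorem 3.1]{BN}. Let $\tau\in\operatorname{Aut}(\C)$ send $e^{2\pi i/N}$ to $e^{2\pi it/N}$, and let it act on modular forms for $\Gamma(N)$ through their Fourier coefficients. If $\gamma,\gamma'\in\SL_2(\Z)$ satisfy $\gamma'\equiv\ma(t)\gamma\ma(t)^{-1}\bmod N$, then $(f|_k\gamma)^\tau=f^\tau|_k\gamma'$.

\begin{proof}[Proof of Proposition \ref{p:rational}]
Let $\tau$ fix $\Q(f)$, and let $\gamma$ have first column $(h,L)$. Modulo $N$, the first column of $\gamma'$ is $(h,t^{-1}L)$, and an element of $\Gamma_0(N)$ carries it to $(t^{-1}h,L)$. So $\gamma'\infty$ is the cusp $h_1/L$ with $th_1\equiv h\bmod N$, and Shimura's formula gives $e_f(h/L)=e_f(h_1/L)$. By the hypothesis on $\Q(f)$, we can choose $\tau$ so that $t$ is any unit modulo $(L,N/L)$. This reaches every cusp of denominator $L$.
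\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curve}]
Let $f$ be the newform of $E$. It has weight $2$, trivial character and rational coefficients, and $\delta$ is the width of $\cu$. A non-zero invariant differential on $E$ pulls back to a non-zero multiple of $f(z)\,dz$, so $e_\varphi(\cu)=e_f(\cu)$. By Proposition \ref{p:rational} this equals $e_f(L)$, and it remains to read the table. We use the bounds $v_2(N)\le8$ and $v_3(N)\le5$ \cite[Theorem IV.10.4]{Sil}. Every principal series $\pi_p$ has the form $\chi\boxplus\chi^{-1}$, so row (ii) does not occur. Hence $p$ contributes only if $p\le3$ and $v_p(N)=2l\ge4$, where $l=v_p(L)$. Assume this.

If $p=3$, then $l=2$. A character $\chi$ with $a(\chi)=2$ has $a(\chi^2)=2$, because $U_1/U_2$ has odd order. So row (i) applies exactly when $\pi_3$ is a principal series.

If $p=2$, then $l\in\{2,3,4\}$. A special representation falls in row (iv). A supercuspidal one is not minimal, by Lemma \ref{l:min}(1), and so falls in row (iii) or (vi) according to the conductor of its minimal twist. For $\chi\boxplus\chi^{-1}$ we have $a(\chi)=l$. Squaring maps both $\Z_2^\times$ and $U_2$ onto $U_3$, and maps $U_3$ onto $U_4$. Thus $a(\chi^2)=0$ if $l\le3$, which is row (v), and $a(\chi^2)=3$ if $l=4$, which is row (vii).
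\end{proof}

\end{document}
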